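\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\begin{center}
{\bf Jack Measure, the Laguerre Ensemble, and the Length of a Row}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Running head: Jack Measure and the Laguerre Ensemble}
\end{center}

{\bf Abstract}: Jack$_{\alpha}$ measure on partitions is usually viewed as an analog of the $\beta$ ensembles with $\beta=2/\alpha$. We show that for a single row the analogy is an identity. For every $\alpha>0$ and $\alpha s>r-1$, the Poissonized probability that row $r$ has at least $s$ boxes is the distribution function of the $r$th smallest hard edge eigenvalue with parameter $\alpha s-r$. This was known for the first row. Two limit theorems with error terms follow, both for all $\alpha$ and for partitions of a fixed size $n$. The longest rows have Tracy--Widom fluctuations, with error of exact order $n^{-1/6}$. Away from the edges there is a central limit theorem, whose error in the bulk has exact order $(\log n)^{-1/2}$. The proof of the identity uses a cancellation in Dotsenko--Fateev integrals, Kadell's integral, and the Laplace--Beltrami operator.

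\section{Introduction}

Our aim is to find the distribution of each row of a random partition chosen from Jack$_{\alpha}$ measure. For $\alpha>0$, this measure gives a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ of $n$ the probability
\[ \pi_{\alpha}(\lambda)=\frac{\alpha^n n!}{c_{\lambda}c_{\lambda}'}, \]
where $c_{\lambda}=\prod(\alpha\,\mathrm{arm}+\mathrm{leg}+1)$ and $c_{\lambda}'=\prod(\alpha\,\mathrm{arm}+\mathrm{leg}+\alpha)$ are products over the boxes of $\lambda$. We write $\PP_n$ for this measure, and $\PP^t$ for its Poissonization, in which $n$ is Poisson with mean $t$. Throughout,
\[ \theta=1/\alpha,\qquad \beta=2/\alpha,\qquad \sigma=\sqrt{2\alpha}=2/\sqrt{\beta}. \]

When $\alpha=1$ one has Plancherel measure. Its longest rows behave like the largest eigenvalues of a Hermitian random matrix \cite{BDJ}, \cite{BOO}, \cite{J2}, \cite{O}, and its rows in the bulk are asymptotically normal \cite{BS}. The values $\alpha=2,\frac12$ are related to random involutions \cite{BR}. For other $\alpha$ the determinantal and Pfaffian methods are unavailable. Fulman \cite{Fu} pointed to this obstacle, and used Stein's method to prove a central limit theorem with an error term, valid for all $\alpha$, for the content sum
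\begin{equation}\label{content} \sum_{(i,j)\in\lambda}\big(\alpha(j-1)-(i-1)\big). \end{equation}
Do{\l}\k{e}ga and F\'eray \cite{DF} later found the global Gaussian fluctuations of the diagram.

Individual rows are harder. Guionnet and Huang \cite{GH} used discrete loop equations to show that the first few rows jointly have the same limit as the largest points of a $\beta$ ensemble, provided that $\beta\geq1$. For a version of the measure with boundedly many rows, Xu \cite{X} proved convergence of edge moments for all $\beta$ and identified the limit for $\beta\geq1$. For continuous $\beta$ ensembles one can say much more, because they have tridiagonal matrix models \cite{DE}. Our main result makes those models available for Jack measure.

To state it, recall the {\it Laguerre ensemble} with parameter $a>-1$. This is the law of $0<x_1<\cdots<x_N$ with density proportional to
\begin{equation}\label{lag} \prod_{i}x_i^a e^{-x_i}\prod_{i<j}|x_i-x_j|^{\beta}. \end{equation}
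Write $a+1=\theta(\nu+1)$. Ram\'{\i}rez and Rider \cite{RR} proved that as $N\to\infty$, the variable $\alpha Nx_r$ converges in law to the $r$th smallest eigenvalue $\Lambda_r(\beta,\nu)$ of a random differential operator, the stochastic Bessel operator.

\begin{theorem}\label{main} Let $\alpha>0$, and let $r,s$ be positive integers with $\alpha s>r-1$.
\begin{enumerate}
\item Let $N\geq r$, and let $x_1<\cdots<x_N$ be the Laguerre ensemble with parameter $a=s-1-\theta(r-1)$. Then for all $t\geq0$,
\[ \PP(x_r\leq t)=e^{-Nt}\sum_{\lambda:\,\lambda_r\geq s}\frac{t^{|\lambda|}}{|\lambda|!}\,\pi_{\alpha}(\lambda)\prod_{(i,j)\in\lambda}\big(N+\alpha(j-1)-(i-1)\big). \]
\item For all $t\geq0$,
\[ \PP^t(\lambda_r\geq s)=\PP\big(\Lambda_r(\beta,\alpha s-r)\leq\alpha t\big). \]
\end{enumerate}
\end{theorem}

The hypothesis $\alpha s>r-1$ costs nothing in part 2. Transposing diagrams carries $\pi_{\alpha}$ to $\pi_{1/\alpha}$ and interchanges $r$ and $s$, so one can always arrange that $\alpha s\geq r$. Thus the theorem determines the law of every row and of every column.

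The case $r=1$ amounts to Forrester's formula for the smallest Laguerre eigenvalue when $a$ is an integer \cite{Fo1}, which Borodin and Forrester \cite{BF} connected to increasing subsequences. In that case one shifts all variables by $t$ and expands the polynomial $\prod(x_i+t)^a$. For $\alpha=1$, dualities between discrete and continuous ensembles come from determinantal formulas; see \cite{BO}. Neither argument extends to Theorem \ref{main}, where $a$ is usually not an integer and the event in question allows points on both sides of $t$.

We give two applications. Let $\xi_1>\xi_2>\cdots$ be the Airy$_{\beta}$ point process \cite{RRV}, so that $\xi_1$ has the Tracy--Widom law with parameter $\beta$.

\begin{theorem}\label{edge} For every $\alpha>0$ and $r\geq1$ there are constants $c,C>0$ such that for all $n\geq1$,
\[ c\,n^{-1/6}\leq\sup_x\left|\PP_n\left(\frac{\alpha\lambda_r-2\sqrt{\alpha n}}{(\alpha n)^{1/6}}\leq x\right)-\PP(\xi_r\leq x)\right|\leq Cn^{-1/6}. \]
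\end{theorem}

For a single row, this removes the restriction on $\beta$ in \cite{GH} and supplies the sharp rate. For the first row at $\alpha=1$, finer expansions are studied in \cite{Bo}.

The second application is uniform over the whole diagram. Let $\Phi$ be the standard normal distribution function, and put
\[ \NN(\nu,\kappa)=\frac1{\pi}\int_0^{\pi}\max(\kappa\cos\phi-\nu,0)\,d\phi. \]

\begin{theorem}\label{bulk} For every $\alpha>0$ there is a constant $C$ such that for all $n\geq1$ and all $r,s\geq2$, with $v=\frac{\alpha}{2\pi^2}\log\min(r,s)$,
\[ \left|\PP_n(\lambda_r\geq s)-\Phi\left(\frac{\NN(\alpha s-r,2\sqrt{\alpha n})-r}{\sqrt v}\right)\right|\leq\frac{C}{\sqrt v}. \]
\end{theorem}

For example, suppose that $r=\frac{2\sqrt{\alpha n}}{\pi}(\sin\phi-\phi\cos\phi)$, with $\phi$ in a compact subset of $(0,\pi)$. Linearizing $\NN$ in its first argument shows that
\[ \frac{2\phi}{\sqrt{\alpha\log n}}\left(\alpha\lambda_r-r-2\sqrt{\alpha n}\cos\phi\right) \]
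is within $O((\log n)^{-1/2})$ of a standard normal in Kolmogorov distance. Since $\lambda_r$ is an integer, this order is best possible. When $\alpha=1$, the convergence itself is the theorem of Bogachev and Su \cite{BS}.

All three theorems concern one row at a time. The Laguerre parameter changes with the box $(r,s)$, and we do not obtain joint distributions or higher correlation functions.

A few words about the proof of Theorem \ref{main} may be helpful. One expects $\PP(x_r\leq t)$ to contain a different power of $t$ for each possible number of points near the origin. When $a+\theta(r-1)$ is an integer, a contour argument of the kind introduced by Dotsenko and Fateev \cite{DoF} shows that only one contribution survives, and that it is an entire function of $t$. We compute its Taylor coefficients by continuing in $a$ and taking a residue. The residue is identified by a recursion whose diagonal entries involve the content sum \eqref{content}. The same integrality condition underlies the link between rectangular Jack polynomials and Virasoro singular vectors \cite{MY}.

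Section \ref{jack} lists the facts about Jack polynomials which we need, and Section \ref{proof} proves Theorem \ref{main}. Section \ref{bessel} restates the theorem in terms of a random differential equation and shows how to return to fixed $n$. Sections \ref{edgesec} and \ref{bulksec} prove Theorems \ref{edge} and \ref{bulk}.

\section{Properties of Jack Polynomials}\label{jack}

Let $P_{\lambda}$ be the monic Jack polynomial with parameter $\alpha$, and let
\[ C_{\lambda}=\frac{\alpha^{|\lambda|}|\lambda|!}{c'_{\lambda}}P_{\lambda},\qquad [a]_{\lambda}=\prod_{(i,j)\in\lambda}\big(a+\theta(i-1)-(j-1)\big). \]
In $N$ variables, only partitions with at most $N$ rows occur. The next lemma is standard; see \cite{St}, Section VI.10 of \cite{Mac}, and Chapters 12 and 13 of \cite{Fo2}.

\begin{lemma}\label{facts} Let $z=(z_1,\dots,z_N)$.
\begin{enumerate}
\item $\sum_{|\lambda|=n}C_{\lambda}(z)=(z_1+\cdots+z_N)^n$, and
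\[ C_{\lambda}(1^N)=\pi_{\alpha}(\lambda)\prod_{(i,j)\in\lambda}\big(N+\alpha(j-1)-(i-1)\big). \]
\item $\prod_i(1+uz_i)^a=\sum_{\lambda}[a]_{\lambda}C_{\lambda}(z)\,u^{|\lambda|}/|\lambda|!$.
\item As a function of $z_1,\dots,z_r$, the polynomial $C_{\lambda}(z)$ is a linear combination of the $P_{\mu}(z_1,\dots,z_r)$ with $\mu\subseteq\lambda$.
\item $C_{\lambda}$ is an eigenfunction of the Laplace--Beltrami operator
\[ D=\sum_iz_i^2\partial_i^2+2\theta\sum_{i\neq j}\frac{z_i^2}{z_i-z_j}\partial_i, \]
with eigenvalue $2\sum_{(i,j)\in\lambda}\big(j-1+\theta(N-i)\big)$.
\end{enumerate}
\end{lemma}

In $r$ variables, the rule $P_{\mu+(1^r)}=x_1\cdots x_rP_{\mu}$ defines $P_{\mu}$ for all integer sequences $\mu_1\geq\cdots\geq\mu_r$. These form a basis of the symmetric Laurent polynomials. They are orthogonal on the unit torus for the weight $|\Delta(x)|^{2\theta}$, where $\Delta(x)=\prod_{i<j}(x_i-x_j)$. We write $[P_{\mu}]G$ for the coefficient of $P_{\mu}$ in $G$.

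The following are a special case and a limiting case of Kadell's integral.

\begin{lemma}\label{kadell} (\cite{Ka}; see also Chapter 12 of \cite{Fo2})
\begin{enumerate}
\item For $a+\mu_r>-1$, the integral $\int_{(0,1)^r}P_{\mu}(x)\prod x_i^a\,|\Delta(x)|^{2\theta}dx$ equals
\[ K_{\mu}(a)=k_{\mu}\prod_{i=1}^r\frac{\Gamma(\mu_i+a+1+\theta(r-i))}{\Gamma(\mu_i+a+2+\theta(2r-i-1))}, \]
where $k_{\mu}>0$ does not depend on $a$.
\item For $a>\lambda_1-1$, the mean of $C_{\lambda}(1/x_1,\dots,1/x_N)$ under \eqref{lag} is $C_{\lambda}(1^N)/[a]_{\lambda}$.
\end{enumerate}
\end{lemma}

By part 1 of Lemma \ref{facts}, the weights
\[ M_{N,t}(\lambda)=e^{-Nt}\,t^{|\lambda|}C_{\lambda}(1^N)/|\lambda|! \]
form a probability measure. The right side of part 1 of Theorem \ref{main} is $M_{N,t}(\lambda_r\geq s)$.

\begin{lemma}\label{large} For fixed $N\geq r$ and $s$, one has $M_{N,t}(\lambda_r\geq s)\to1$ as $t\to\infty$.
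\end{lemma}

\begin{proof} Deleting a column of length $N$ leaves $P_{\lambda}(1^N)$ unchanged and divides $c'_{\lambda}$ by at least $\alpha^N$. Hence it does not decrease $C_{\lambda}(1^N)/|\lambda|!$, and so
\[ M_{N,t}(\lambda_r<s)\leq M_{N,t}(\lambda_N<s)\leq s(1+t)^{Ns}M_{N,t}(\lambda_N=0). \]
If $\lambda_N=0$, the product formula in Lemma \ref{facts} gives $C_{\lambda}(1^N)\leq e^{o(|\lambda|)}C_{\lambda}(1^{N-1})$. Summing over $\lambda$ gives $M_{N,t}(\lambda_N=0)\leq e^{-t+o(t)}$.
\end{proof}

Finally, Kerov \cite{Ke} showed that the measures $\PP_n$ are the marginals of a process which adds one box at a time. In particular, $\PP_n(\lambda_r\geq s)$ is nondecreasing in $n$.

\section{Jack Measure and the Laguerre Ensemble}\label{proof}

In this section we prove Theorem \ref{main}. Both sides of part 1 are continuous in $\alpha$, so we may assume that $\theta$ is irrational. We let $a$ be a variable and write
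\[ a_0=s-1-\theta(r-1)>-1. \]
The factor of $[a_0]_{\lambda}$ coming from the box $(i,j)$ is $s-j+\theta(i-r)$. Thus $[a]_{\lambda}$ is nonzero at $a_0$ if $\lambda_r<s$, and has a simple zero there if $\lambda_r\geq s$. In the second case, let $d_{\lambda}$ be its derivative at $a_0$.

Fix $R>0$ and put $m=N-r$. For $1\leq j\leq m$, let $\CC_j$ be the positively oriented boundary of the set of complex numbers within distance $jR$ of $[0,\infty)$. For $y_j\in\CC_j$, and for $x_1,\dots,x_r$ at distance less than $R$ from $[0,\infty)$, define
\[ \Xi_a(x,y)=e^{-\sum x_i-\sum y_j}\prod_j(-y_j)^a\prod_{i,j}(x_i-y_j)^{2\theta}\prod_{j<k}(y_j-y_k)^{2\theta}. \]
None of the bases lies in $(-\infty,0]$, and we use principal branches. For a symmetric polynomial $g$ in $N$ variables, set
\begin{align*}
G_a[g](x)&=\int_{\CC_1}\cdots\int_{\CC_m}g(1/x,1/y)\,\Xi_a(x,y)\,dy,\\
F_a[g](t)&=\int_{(0,t)^r}G_a[g](x)\prod_ix_i^a\,|\Delta(x)|^{2\theta}dx\qquad(0<t<R).
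\end{align*}
If $m=0$ there is no integral over $y$.

The function $(x_1\cdots x_r)^{\deg g}G_a[g](x)$ is symmetric and holomorphic in the polydisc $|x_i|<R$, and it is entire in $a$. We expand it in homogeneous parts and use Lemma \ref{kadell}. For $a>\deg g-1$ this gives
\begin{equation}\label{series} F_a[g](t)=\sum_{\mu}K_{\mu}(a)\,\big([P_{\mu}]G_a[g]\big)\;t^{|\mu|+rs+r(a-a_0)}. \end{equation}
Only finitely many $\mu$ contribute to each power of $t$. In particular, $F_{a_0}[1]$ is a convergent power series.

Lemma \ref{collapse} is the cancellation mentioned in the introduction.

\begin{lemma}\label{collapse} For the Laguerre ensemble with parameter $a_0$, the function $\PP(x_r\leq t)$ is a constant multiple of $F_{a_0}[1](t)$ on $(0,R)$.
\end{lemma}

\begin{proof} For $r-1\leq p+q\leq N-1$, let $I_{p,q}(t)$ be the following integral. There are $p$ increasing real variables in $(0,t)$, one real variable fixed at $t$, and $q$ increasing real variables in $(t,\infty)$. The other $N-1-p-q$ variables run over the outermost contours, one on each. The integrand is $\Xi_{a_0}(x,y)\prod x_i^{a_0}|\Delta(x)|^{2\theta}$, where $x$ now lists all the real variables. Then $F_{a_0}[1]'=r!\,I_{r-1,0}$, while the density of $x_r$ is proportional to $I_{r-1,m}$.

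Let $q<m$. In $I_{r-1,q}$, shrink the innermost contour onto the two sides of $[0,\infty)$. This is permitted because $a_0>-1$ and $\theta>0$. Suppose that the moving variable approaches a point $u>0$ which has exactly $l$ real variables to its left. The factors $(-y)^{a_0}\prod_i(x_i-y)^{2\theta}$ then tend to
\[ u^{a_0}\prod_i|x_i-u|^{2\theta}\;e^{\mp\pi\mathrm{i}(a_0+2\theta l)} \]
on the upper and lower sides. The remaining factors already have the form appropriate to a real variable. Since $u<t$ exactly when $l\leq r-1$, we obtain
\[ I_{r-1,q}=2\mathrm{i}\sum_{l=0}^{r-1}\sin\pi(a_0+2\theta l)\;I_{r,q}+2\mathrm{i}\sum_{l=r}^{r+q}\sin\pi(a_0+2\theta l)\;I_{r-1,q+1}. \]
Now
\[ \sum_{l=l_0}^{l_1}\sin\pi(a_0+2\theta l)=\sin\pi\big(a_0+\theta(l_0+l_1)\big)\,\frac{\sin\pi\theta(l_1-l_0+1)}{\sin\pi\theta}. \]
The first sum therefore contains the factor $\sin\pi(s-1)=0$. The second equals $\pm\sin\pi\theta(r+q+1)\sin\pi\theta(q+1)/\sin\pi\theta$, which is nonzero because $\theta$ is irrational. By induction on $q$, the integrals $I_{r-1,0}$ and $I_{r-1,m}$ are proportional, with a nonzero constant. Integrating in $t$ proves the lemma.
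\end{proof}

Let $\mu^0=(-s,\dots,-s)$, so that $P_{\mu^0}=(x_1\cdots x_r)^{-s}$. Define a linear functional on symmetric polynomials in $N$ variables by
\[ L(g)=[P_{\mu^0}]\,G_{a_0}[g]. \]
We shall need the fact that
\begin{equation}\label{vanish} [P_{\mu^0}]\,G_a[C_{\lambda}]=0\quad\text{for all $a$, if }\lambda_r<s. \end{equation}
To see this, use part 3 of Lemma \ref{facts}. Each homogeneous part of $G_a[C_{\lambda}]$ is a sum of terms $P_{\mu}(1/x)f(x)$, where $\mu\subseteq\lambda$ and $f$ is a symmetric polynomial. The coefficient of $P_{\mu^0}$ in such a term is proportional to the torus inner product of $(x_1\cdots x_r)^sf$ with $P_{\mu}$. The first of these is a combination of Jack polynomials whose $r$th part is at least $s$, whereas $\mu_r<s$. So the inner product is zero.

Next we express the Taylor coefficients of $F_{a_0}[1]$ through $L$.

\begin{lemma}\label{taylor} There is a constant $\gamma$ such that for all $n\geq0$,
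\[ \frac{d^n}{dt^n}\Big(e^{Nt}F_{a_0}[1](t)\Big)\Big|_{t=0}=\gamma\sum_{|\lambda|=n,\ \lambda_r\geq s}d_{\lambda}L(C_{\lambda}). \]
\end{lemma}

\begin{proof} First take $a>n+1$, so that no boundary terms arise at $x_i=0$. The substitution $x_i=u_i+t$ shows that differentiating in $t$ amounts to applying $\sum\partial_{x_i}$ to the integrand. We may add $\sum\partial_{y_j}$, whose contribution integrates to zero. The operator $S=\sum\partial_{x_i}+\sum\partial_{y_j}$ kills all differences of variables, and it multiplies the exponential by $-N$. Hence $(\frac d{dt}+N)^n$ acts by applying $S^n$ to $\prod x_i^a\prod(-y_j)^a$. By part 2 of Lemma \ref{facts},
\[ \Big(\frac d{dt}+N\Big)^nF_a[1]=\sum_{|\lambda|=n}[a]_{\lambda}F_a[C_{\lambda}]. \]

Put $\varepsilon=r(a-a_0)$, and write \eqref{series} for $g=1$ as $\sum_{k\geq rs}f_k(a)t^{k+\varepsilon}$. Each $f_k$ is holomorphic for $\mathrm{Re}\,a>-1$. Comparing coefficients of $t^{\varepsilon}$ gives
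\[ \sum_k\binom nkN^{n-k}f_k(a)\prod_{j=1}^k(j+\varepsilon)=\sum_{|\lambda|=n}\ \sum_{|\mu|=-rs}[a]_{\lambda}K_{\mu}(a)\,[P_{\mu}]G_a[C_{\lambda}]. \]
Both sides are finite sums of meromorphic functions of $a$, so we may let $a\to a_0$. The left side tends to the derivative in the statement of the lemma.

On the right side,
\[ K_{\mu}(a)=k_{\mu}\prod_{i=1}^r\frac{\Gamma(\mu_i+s-\theta(i-1)+a-a_0)}{\Gamma(\mu_i+s+1+\theta(r-i)+a-a_0)}. \]
As $\theta$ is irrational, the only Gamma functions which can be singular at $a_0$ are the numerator with $i=1$ and the denominator with $i=r$. If $|\mu|=-rs$ and $\mu\neq\mu^0$, then $\mu_1>-s>\mu_r$. The numerator is then finite and the denominator is infinite, so $K_{\mu}(a_0)=0$. If $\mu=\mu^0$, then $K_{\mu}$ has a simple pole at $a_0$; call its residue $\gamma$. The corresponding terms with $\lambda_r<s$ vanish identically by \eqref{vanish}. Those with $\lambda_r\geq s$ tend to $\gamma d_{\lambda}L(C_{\lambda})$.
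\end{proof}

It remains to identify $L$.

\begin{lemma}\label{identify} There is a constant $\gamma'$ such that $d_{\lambda}L(C_{\lambda})=\gamma'C_{\lambda}(1^N)$ whenever $\lambda_r\geq s$.
\end{lemma}

\begin{proof} Consider the operator
\[ \DD_a=D-\big(a+2\theta(N-1)\big)\sum_iz_i\partial_i+\sum_i\partial_i \]
on symmetric polynomials in $z_1,\dots,z_N$. Put $\tilde g(u)=g(1/u)$. The change of variables $z=1/u$ gives
\begin{equation}\label{div} (\DD_ag)(1/u)=\sum_{i=1}^N\Big(\partial_{u_i}+\frac a{u_i}-1+\sum_{j\neq i}\frac{2\theta}{u_i-u_j}\Big)\big(u_i^2\partial_{u_i}\tilde g\big). \end{equation}
Define a second functional $L^*$ by $L^*(C_{\lambda})=C_{\lambda}(1^N)/d_{\lambda}$ if $\lambda_r\geq s$, and $L^*(C_{\lambda})=0$ otherwise. We claim that both $L^*$ and $L$ vanish on the image of $\DD_{a_0}$.

The product of \eqref{div} with the Laguerre density is a divergence. So for large $a$, part 2 of Lemma \ref{kadell} shows that the functional $C_{\lambda}\mapsto C_{\lambda}(1^N)/[a]_{\lambda}$ kills $\DD_ag$. This is an identity of rational functions of $a$. Its residue at $a_0$ says that $L^*(\DD_{a_0}g)=0$.

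For $L$, take $u=(x,y)$ in \eqref{div}, multiply by $\Xi_{a_0}$, and integrate over $y$. The terms with $i>r$ are derivatives in $y$ and disappear. What is left is
\[ G_{a_0}[\DD_{a_0}g]=\sum_{i=1}^r\Big(\partial_{x_i}+\frac{a_0}{x_i}+\sum_{j\leq r,\,j\neq i}\frac{2\theta}{x_i-x_j}\Big)V_i, \]
where $V_i=\int x_i^2(\partial_{x_i}\tilde g)\,\Xi_{a_0}\,dy$ is holomorphic for $0<|x_1|,\dots,|x_r|<R$. By orthogonality, $L(\DD_{a_0}g)$ is proportional to the integral of this function against $w=(x_1\cdots x_r)^s|\Delta(x)|^{2\theta}$ over the torus $x_j=\frac R2e^{\mathrm{i}\phi_j}$. On the torus,
\[ \frac1{\mathrm{i}}\,\partial_{\phi_i}\log|x_i-x_j|^{2\theta}=\theta\,\frac{x_i+x_j}{x_i-x_j}=\frac{2\theta x_i}{x_i-x_j}-\theta. \]
Since $a_0=s-1-\theta(r-1)$, the integrand is $\sum_i\frac1{\mathrm{i}}\partial_{\phi_i}(wV_i/x_i)$. Each $wV_i/x_i$ is periodic and absolutely continuous in $\phi_i$, so the integral is zero. This proves the claim.

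By part 4 of Lemma \ref{facts}, $\DD_{a_0}C_{\lambda}$ is $e(\lambda)C_{\lambda}$ plus terms of lower degree, where
\[ e(\lambda)=\sum_{(i,j)\in\lambda}(2j-s-1)-\theta\sum_{(i,j)\in\lambda}(2i-r-1). \]
As $\theta$ is irrational, $e(\lambda)=0$ only if both sums vanish. The quantity $\frac{2j-s-1}s+\frac{2i-r-1}r$ sums to zero over the rectangle $(s^r)$, and is positive at every box outside it. Hence $e(\lambda)\neq0$ whenever $\lambda$ strictly contains $(s^r)$.

Choose $\gamma'$ so that $L-\gamma'L^*$ kills $C_{(s^r)}$. By \eqref{vanish} it also kills $C_{\lambda}$ when $\lambda_r<s$. Applying it to $\DD_{a_0}C_{\lambda}$ and inducting on $|\lambda|$, we see that it kills every $C_{\lambda}$.
\end{proof}

Now we prove Theorem \ref{main}.

\begin{proof} Lemmas \ref{collapse}, \ref{taylor} and \ref{identify} show that $\PP(x_r\leq t)$ is a constant multiple of $M_{N,t}(\lambda_r\geq s)$ for $0<t<R$. Neither function depends on $R$, so one constant works for all $t>0$. Letting $t\to\infty$ and using Lemma \ref{large}, we find that the constant is $1$. This proves part 1.

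For part 2, replace $t$ by $t/N$ and let $N\to\infty$. The probability measures $M_{N,t/N}$ converge to $\PP^t$ pointwise, and hence in total variation. Also $a_0+1=\theta(\nu+1)$ with $\nu=\alpha s-r$, so $\alpha Nx_r$ converges in law to $\Lambda_r(\beta,\nu)$ by Theorem 1 of \cite{RR}. Since $\PP^t(\lambda_r\geq s)$ is continuous in $t$, the identity holds for every $t$.
\end{proof}

\section{The Stochastic Bessel Operator}\label{bessel}

This section prepares the two applications. Let $b$ be a standard Brownian motion and let $\nu>-1$. According to \cite{RR}, the numbers $1/\Lambda_r(\beta,\nu)$ are the eigenvalues of the compact operator with kernel $\int_0^{\min(x,y)}e^{\nu z+\sigma b(z)}dz$ on $L^2((0,\infty),e^{-(\nu+1)x-\sigma b(x)}dx)$.

For $\kappa>0$, solve
\begin{equation}\label{ode} f'=e^{\nu x+\sigma b}\,h,\qquad h'=-\tfrac{\kappa^2}4e^{-(\nu+1)x-\sigma b}f,\qquad f(0)=0,\quad h(0)=1. \end{equation}
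Let $Z(\kappa)$ be the number of zeros of $h$ in $(0,\infty)$. Restricting the kernel to $(0,X)$ gives a regular Sturm--Liouville problem with boundary conditions $f(0)=h(X)=0$, whose eigenvalues decrease to the $\Lambda_r$ as $X\to\infty$. By Sturm's theorem, $Z(\kappa)$ is therefore the number of $\Lambda_r$ below $\kappa^2/4$. In particular it is nondecreasing in $\kappa$, and Theorem \ref{main} reads
\begin{equation}\label{count} \PP^t(\lambda_r\geq s)=\PP\big(Z(2\sqrt{\alpha t})\geq r\big),\qquad\nu=\alpha s-r. \end{equation}

It is convenient to change coordinates. Put
\[ A=\nu+\tfrac12,\qquad W=Ax+\sigma b,\qquad\kappa_x=\kappa e^{-x/2}, \]
\[ u_1=\tfrac{\kappa}2e^{-W/2}f,\qquad u_2=e^{W/2}h,\qquad\psi=u_1+u_2,\qquad\chi=u_2-u_1. \]
In Stratonovich notation, \eqref{ode} becomes
\begin{equation}\label{system} d\psi=\tfrac12\chi\circ(dW+\kappa_xdx),\qquad d\chi=\tfrac12\psi\circ(dW-\kappa_xdx), \end{equation}
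with $\psi(0)=\chi(0)=1$. Through \eqref{ode}, these equations make sense path by path.

The {\it angle} of a continuous nonzero vector $(p,q)$ is the continuous function $\phi$, starting in $[0,\pi/2)$, for which $(p,q)$ is a positive multiple of $(\sin\phi,\cos\phi)$. We use three elementary properties.
\begin{enumerate}
\item[(i)] The angle of $(f,h)$ is increasing, and $Z(\kappa)\geq r$ exactly when it reaches $r\pi-\frac{\pi}2$. Multiplying coordinates by positive functions does not change the quadrant of an angle. The angle of $(\psi,\chi)$ is that of $(u_1,u_2)$ plus $\frac{\pi}4$.
\item[(ii)] The flow of angles preserves order and commutes with adding $\pi$. So for any two nonzero solutions, the numbers of zeros of $h$ in an interval differ by at most one.
\item[(iii)] If \eqref{system} is restarted from $\psi=\chi$ at a stopping time $x$, one obtains the same system with parameter $\kappa_x$, driven by a Brownian motion independent of the past.
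\end{enumerate}

To pass from $\PP^t$ to $\PP_n$ we use monotonicity in $n$, as in \cite{J1}. The following version, a smoothing inequality of Esseen type, loses no logarithmic factor.

\begin{lemma}\label{depois} Let $G:[0,\infty)\to[0,1]$ have Lipschitz constant $\ell$. Suppose that $|\PP^{u^2}(\lambda_r\geq s)-G(u)|\leq\delta$ for all $u\geq0$. Then for all $n$,
\[ |\PP_n(\lambda_r\geq s)-G(\sqrt n)|\leq2\delta+10\ell. \]
\end{lemma}

\begin{proof} Let $e_n=\PP_n(\lambda_r\geq s)-G(\sqrt n)$ and $e^*=\sup_n|e_n|$. Let $X$ be Poisson with mean $u^2$. Then $\EE(\sqrt X-u)^2\leq1$. Hence $|\EE e_X|\leq\delta+\ell$, and the event $|\sqrt X-u|\leq2$ has probability at least $\frac34$.

If $e_n\geq0$, take $u=\sqrt n+2$. On this event, monotonicity gives $e_X\geq e_n-4\ell$. If $e_n<0$, take $u=\max(\sqrt n-2,0)$, and on the event $e_X\leq e_n+4\ell$. In either case $\frac34|e_n|-4\ell-\frac14e^*\leq\delta+\ell$. Now take the supremum over $n$.
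\end{proof}

\section{Limit Theorem for the Longest Rows}\label{edgesec}

By \eqref{count}, Theorem \ref{edge} concerns the transition from the hard edge to the soft edge as $\nu\to\infty$. That this transition occurs is known \cite{BF}, \cite{RR}, \cite{DLV}; we need a rate. Constants in this section depend only on $\alpha$ and $r$.

Recall from \cite{RRV} that $-\xi_r$ is the $r$th eigenvalue of $-\frac{d^2}{dy^2}+y+\sigma B'(y)$ on $[0,\infty)$ with a Dirichlet condition, where $B$ is a Brownian motion. Explicitly, let
\[ \QQ(p)=\int\big(p'^2+yp^2-2\sigma Bpp'\big)\,dy. \]
Then $\xi_r>z$ exactly when $\QQ(p)+z\|p\|^2$ is negative definite on some $r$-dimensional space of compactly supported $H^1$ functions vanishing at $0$. Here $\|\cdot\|$ is the $L^2$ norm.

\begin{lemma}\label{density} The variable $\xi_r$ has a bounded density and exponentially decaying tails.
\end{lemma}

\begin{proof} We use log-concavity, as in \cite{BK}. The ordered Gaussian $\beta$ ensemble has a log-concave density, so by Pr\'ekopa's theorem its $r$th largest point has one too. By \cite{RRV}, $\xi_r$ is a weak limit of affine images of these points, so its law is log-concave. It is not a point mass: adding a large negative drift to $B$ on $[0,1]$ makes $\xi_r$ large, and changes the law of $B$ to an equivalent one. A log-concave law on the line which is not a point mass has the stated properties.
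\end{proof}

\begin{prop}\label{transition} Let $\nu\geq0$ and $\epsilon=(2/A)^{1/3}$. Then for all $\kappa>0$,
\[ \big|\PP(Z(\kappa)\geq r)-\PP\big(\xi_r>\epsilon(A-\kappa)\big)\big|\leq C\epsilon. \]
\end{prop}

\begin{proof} We may suppose that $\epsilon$ is small. Put
\[ \zeta=\epsilon(A-\kappa),\qquad T=\lceil\epsilon^{-1/2}\rceil,\qquad K=T^{1/100}. \]
Both probabilities are monotone in $\kappa$, and $\PP(|\xi_r|\geq K)\leq C\epsilon$. So it is enough to treat $|\zeta|\leq K$.

Set $x=\epsilon^2y$, $b(x)=\epsilon B(y)$ and $\omega=2\chi/\epsilon$. With $V=\epsilon(A-\kappa_x)$, the system \eqref{system} becomes
\begin{equation}\label{scaled} d\psi=\omega\circ\Big(dy+\frac{\epsilon^2}4(\sigma\,dB-V\,dy)\Big),\qquad d\omega=\psi\circ(V\,dy+\sigma\,dB). \end{equation}
On $[0,T]$ we have $V=y+\zeta+O(\epsilon)$. Let $\vartheta$ be the angle of $(\psi,\omega)$, so that $\cot\vartheta(0)=2/\epsilon$.

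Extend $B$ to a two-sided Brownian motion. Let $\mathcal G$ be the event that
\[ \sigma|B(y_2)-B(y_1)|\leq(T+y_2)^{1/100}\sqrt{1+y_2-y_1}\quad\text{whenever }-1\leq y_1\leq y_2. \]
A union bound over pairs of unit intervals gives $\PP(\mathcal G^c)\leq C\epsilon$. We work on $\mathcal G$. Let $m$ be the derivative of the linear interpolation of $\sigma B$ between integers, and let $\rho$ be $\sigma B$ minus this interpolation. Then $\sigma\,dB=m\,dy+d\rho$, the function $\rho$ vanishes at integers, and $|m|,|\rho|\leq C(T+y)^{1/100}$.

\medskip
{\it Step 1: reduction to $[0,T]$.} We claim that
\begin{equation}\label{bracket} \vartheta(T)\geq r\pi\ \Longrightarrow\ Z(\kappa)\geq r\ \Longrightarrow\ \vartheta(T)>r\pi-\tfrac{\pi}2. \end{equation}
The first implication follows from (i). For the second, by (i) and (ii) it suffices to show that a solution with $u_1(T)=u_2(T)$ has no zero of $u_2$ after $T$. For such a solution, $Y=\epsilon^{-1}\log(u_1/u_2)$ starts at $0$ and satisfies
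\[ dY=-\sigma\,dB-\epsilon\big(A-\kappa_x\cosh\epsilon Y\big)dy. \]
The drift is bounded below, so $Y$ cannot reach $-\infty$ in finite time. Suppose that $y\geq T$ and $0\leq Y\leq\sqrt y/2$. Then
\[ \kappa_x\cosh\epsilon Y\leq Ae^{\epsilon^2(K/2-y/2+y/8)}\leq Ae^{-\epsilon^2y/4}, \]
so the drift is at most $-1$. If $Y$ first met the curve $\sqrt y/2$ at $y_2$, and $y_1$ were its last zero before $y_2$, we would have
\[ \sigma|B(y_2)-B(y_1)|\geq\tfrac12\sqrt{y_2}+y_2-y_1. \]
On $\mathcal G$ the left side is at most $\frac14(T+y_2)^{1/50}+1+y_2-y_1$, a contradiction for large $T$. So $Y$ stays finite, which proves \eqref{bracket}.

\medskip
{\it Step 2: comparison of angles.} Define
\[ \binom pq=e^{-\rho E}\binom{\psi}{\omega},\qquad E=\begin{pmatrix}0&\epsilon^2/4\\1&0\end{pmatrix}. \]
This removes $d\rho$ from \eqref{scaled}. Since $\rho(0)=\rho(T)=0$, the angle of $(p,q)$ agrees with $\vartheta$ at $0$ and at $T$. Since $\det e^{\rho E}=1$,
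\[ qp'-pq'=\Big(1+\frac{\epsilon^2}4(m-V)\Big)\omega^2-(V+m)\psi^2. \]
Put $w=q+\rho p$. On $[0,T]$, expanding the matrix exponential shows that $\psi-p$ and $\omega-w$ are $O(\epsilon^2K^4)(|p|+|w|)$. The right side above is therefore
\[ w^2-(V+m)p^2+O(\epsilon^2TK^4)(p^2+w^2). \]
Let $\eta=\epsilon^{5/4}$. As a quadratic form in $(p,q)$, this lies between $H_-$ and $H_+$, where
\[ H_{\pm}(p,q)=(1\pm\eta)(q+\rho p)^2-(y+\zeta+m\mp C_1\epsilon)p^2. \]
Solve $\vartheta_{\pm}'=H_{\pm}(\sin\vartheta_{\pm},\cos\vartheta_{\pm})$ with $\vartheta_-(0)=0$ and $\vartheta_+(0)=\vartheta(0)$. The comparison theorem for differential equations gives
\begin{equation}\label{compare} \vartheta_-(T)\leq\vartheta(T)\leq\vartheta_+(T). \end{equation}

The $\vartheta_{\pm}$ are the Pr\"ufer angles for the forms
\[ Q_{\pm}(p)=\int_0^T\Big(\frac{p'^2}{1\pm\eta}+(y+\zeta+m\mp C_1\epsilon)p^2-2\rho pp'\Big)dy, \]
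whose quasi-derivative is $q=p'/(1\pm\eta)-\rho p$. By Sturm's theorem, $\vartheta_-(T)>r\pi$ exactly when $Q_-$ is negative definite on an $r$-dimensional subspace of $H^1_0[0,T]$. Likewise, $\vartheta_+(T)>r\pi-\frac{\pi}2$ exactly when $Q_+(p)+\frac2{\epsilon}p(0)^2$ is negative definite on an $r$-dimensional subspace of $H^1[0,T]$.

\medskip
{\it Step 3: comparison of forms.} Integration by parts gives
\[ \QQ(p)=\int\big(p'^2+(y+m)p^2-2\rho pp'\big)dy, \]
and we use this formula to define $\QQ$ on $H^1[0,T]$ as well. If $p\in H^1[0,T]$ satisfies $Q_+(p)\leq0$ or $\QQ(p)\leq2K\|p\|^2$, then the Cauchy--Schwarz inequality gives $\|p'\|^2\leq CK^2\|p\|^2$. As $\eta K^2\leq\epsilon$, for such $p$ we have
\begin{equation}\label{close} \big|Q_{\pm}(p)-\QQ(p)-\zeta\|p\|^2\big|\leq C\epsilon\|p\|^2. \end{equation}

Choose smooth $\varphi_1,\varphi_2$ with $\varphi_1^2+\varphi_2^2=1$ and $|\varphi_i'|\leq C/T$, such that $\varphi_1=1$ on $[0,T/2]$ and $\varphi_1=0$ on $[T,\infty)$. Then
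\[ \QQ(p)=\QQ(\varphi_1p)+\QQ(\varphi_2p)-\int(\varphi_1'^2+\varphi_2'^2)p^2\,dy. \]
Also $\QQ(\varphi_2p)\geq\frac T4\|\varphi_2p\|^2$, because $y+m-\rho^2\geq T/4$ for $y\geq T/2$. Thus for $|z|\leq2K$, on either $[0,T]$ or $[0,\infty)$,
\begin{equation}\label{cut} \QQ(\varphi_1p)+(z-C\epsilon)\|\varphi_1p\|^2\leq\QQ(p)+z\|p\|^2. \end{equation}

Suppose that $\xi_r>\zeta+C_2\epsilon$, where $C_2$ is a large constant. By \eqref{cut} and \eqref{close}, the form $Q_-$ is negative definite on an $r$-dimensional subspace of $H_0^1[0,T]$. Then \eqref{compare} and \eqref{bracket} give $Z(\kappa)\geq r$.

Conversely, suppose that $Z(\kappa)\geq r$. By \eqref{bracket}--\eqref{cut}, the form
\[ \QQ(p)+(\zeta-C\epsilon)\|p\|^2+\tfrac2{\epsilon}p(0)^2 \]
is negative definite on an $r$-dimensional space of functions vanishing at $T$. Extend each of them linearly to $[-\epsilon,0]$ so that it vanishes at $-\epsilon$. This adds at most $(\epsilon^{-1}+CK)p(0)^2\leq\frac2{\epsilon}p(0)^2$ to the first two terms. Hence $\xi_r^*>\zeta-C\epsilon$, where $\xi_r^*$ is defined like $\xi_r$ but on $[-\epsilon,\infty)$. By translation, $\xi_r^*$ has the law of $\xi_r+\epsilon$.

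We have shown that
\[ \PP(\xi_r>\zeta+C\epsilon)-C\epsilon\leq\PP(Z(\kappa)\geq r)\leq\PP(\xi_r>\zeta-C\epsilon)+C\epsilon, \]
and Lemma \ref{density} finishes the proof.
\end{proof}

Now we prove Theorem \ref{edge}.

\begin{proof} Let $M=\sqrt{\alpha n}$. For the upper bound we may assume that $M$ is large. Take an integer $s$ with $|\alpha s-2M|\leq M^{1/2}$, and put $x_s=(\alpha s-2M)M^{-1/3}$. Then $A=\alpha s-r+\frac12$, so
\[ \epsilon=M^{-1/3}\big(1+O(M^{-1/2})\big),\qquad\epsilon(A-2M)=x_s+O(M^{-1/3}). \]
The function $G(u)=\PP(\xi_r>\epsilon(A-2\sqrt{\alpha}\,u))$ has Lipschitz constant $O(\epsilon)$. By \eqref{count}, Proposition \ref{transition} and Lemma \ref{depois},
\[ |\PP_n(\lambda_r\geq s)-\PP(\xi_r>x_s)|\leq CM^{-1/3}. \]
The points $x_s$ have spacing $\alpha M^{-1/3}$ and extend to about $\pm M^{1/6}$. Monotonicity and Lemma \ref{density} now give the upper bound for all $x$.

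For the lower bound, the rescaled $\lambda_r$ takes values in a lattice of spacing $\alpha M^{-1/3}$. Fix a bounded interval containing $\xi_r$ with probability at least $\frac12$. It meets $O(n^{1/6})$ gaps of the lattice, so one open gap contains $\xi_r$ with probability at least a constant times $n^{-1/6}$. The distribution function of the rescaled $\lambda_r$ is constant on that gap.
\end{proof}

\section{Central Limit Theorem for the Other Rows}\label{bulksec}

We now study $Z(\kappa)$ when it is large. The idea of extracting a martingale from a rapidly rotating Pr\"ufer angle is familiar for continuous ensembles; see \cite{Ki}, and \cite{Ho} for the hard edge with fixed $\nu$. We need an error term which is uniform in $\nu\geq0$. Constants in this section depend only on $\alpha$.

As long as $\kappa_x>A$, put
\[ \Omega=\sqrt{\kappa_x^2-A^2},\qquad U=\Omega^3/\kappa_x^2,\qquad\NN_x=\NN(A,\kappa_x). \]
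If $A=\kappa_x\cos\phi$, then $U=\kappa_x\sin^3\phi$ and $\pi\NN_x=\kappa_x(\sin\phi-\phi\cos\phi)$. So $\NN_x/U$ lies between two positive absolute constants. One computes that
\begin{equation}\label{derivs} \frac{d\NN_x}{dx}=-\frac{\Omega}{2\pi},\qquad\frac{d\log U}{dx}=-\frac{\kappa_x^2+2A^2}{2\Omega^2}. \end{equation}
Let $\kappa_*>A$ be the value of $\kappa_x$ at which $U=1$. The first lemma says that few zeros occur after this point.

\begin{lemma}\label{tail} $\EE Z(\kappa_*)\leq C$, uniformly in $\nu\geq0$.
\end{lemma}

\begin{proof} We first show that $\PP(Z(\kappa_*)=0)\geq p_0$ for some constant $p_0>0$. Note that $\kappa_*-A\leq\kappa_*^{1/3}$, so $\epsilon(A-\kappa_*)$ is bounded. For large $A$, the claim follows from Proposition \ref{transition} with $r=1$, since $\PP(\xi_1\leq z)>0$ for all $z$ by the left tail asymptotics in \cite{RRV}.

If $A$ is bounded, then so is $\kappa_*$. Up to its first zero, $h$ is at most $1$. Since $\nu\geq0$, it follows from \eqref{ode} that $h$ has no zero if
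\[ \frac{\kappa_*^2}4\int_0^{\infty}\!\!\int_0^xe^{-x-\sigma(b(x)-b(y))}\,dy\,dx<1. \]
The integral is almost surely finite. If we add to $b$ a drift $k$ on $[0,k]$, it tends to $0$ as $k\to\infty$, by dominated convergence. By the Cameron--Martin theorem, the displayed event has positive probability. This gives $p_0$.

Between consecutive zeros of $h$ there is a zero of $f$, where by (iii) the system starts afresh with a smaller $\kappa$. Thus $\PP(Z(\kappa_*)\geq j)\leq(1-p_0)^j$.
\end{proof}

\begin{prop}\label{gauss} Suppose that $\nu\geq0$, $\kappa>A$, and $\ell=\log U|_{x=0}\geq1$. Then for all real $z$,
\[ \left|\PP(Z(\kappa)\geq z)-\Phi\left(\frac{\NN(A,\kappa)-z}{\sqrt{\alpha\ell/(2\pi^2)}}\right)\right|\leq\frac C{\sqrt{\ell}}. \]
\end{prop}

\begin{proof} Let $\Theta$ be twice the angle of $(g\psi,\chi)$, where $g=\sqrt{(\kappa_x-A)/(\kappa_x+A)}$. By (i), the number of zeros of $h$ in $(0,x]$ differs from $(\Theta(x)-\Theta(0))/2\pi$ by at most an absolute constant. From \eqref{system},
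\[ d\Theta=\Omega\,dx-\frac{\kappa_xA}{2\Omega^2}\sin\Theta\,dx+\sigma\,\frac{\kappa_x\cos\Theta-A}{\Omega}\circ db. \]
We use $\tau=-\log U\in[-\ell,0]$ as time. Put $\varrho=A/\kappa_x\in(0,1)$ and $j=2/(1+2\varrho^2)$. By \eqref{derivs}, $\kappa_x^2\Omega^{-2}dx=j\,d\tau$, and $d\varrho/d\tau$ is bounded. In It\^o form the equation reads
\[ d\Theta=je^{-\tau}d\tau+F_1\,d\tau+d\mathcal M,\qquad d\langle\mathcal M\rangle=(\sigma^2+F_2)\,d\tau, \]
where $\mathcal M$ is a martingale starting at $0$ and
\[ F_1=-\tfrac j2\sin\Theta\,\big(\varrho+\sigma^2(\cos\Theta-\varrho)\big),\qquad F_2=\sigma^2\big(j(\cos\Theta-\varrho)^2-1\big). \]

Each $F_i$ is a trigonometric polynomial in $\Theta$ with mean zero, and its coefficients are smooth in $\varrho\in[0,1]$. Let $\tilde F_i$ be its primitive in $\Theta$ with mean zero. It\^o's formula gives
\[ d\big(j^{-1}e^{\tau}\tilde F_i\big)=F_i\,d\tau+O(e^{\tau})\,d\tau+O(e^{\tau})\,d\mathcal M. \]
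Consequently $\EE\big|\int_{-\ell}^{\tau}F_i\big|\leq Ce^{\tau}$.

Fix $\tau$ and stop $\mathcal M$ there. Write it as a time-changed Brownian motion, $\mathcal M_{\tau}=B^*(\langle\mathcal M\rangle_{\tau})$, where $B^*$ is continued using randomness independent of $b$. Since $\langle\mathcal M\rangle_{\tau}$ is a stopping time for $B^*$,
\[ \EE\big(\mathcal M_{\tau}-B^*(\sigma^2(\tau+\ell))\big)^2=\EE\big|\langle\mathcal M\rangle_{\tau}-\sigma^2(\tau+\ell)\big|\leq Ce^{\tau}. \]
Let $x$ correspond to $\tau$. Using \eqref{derivs}, and restarting the system at $x$ by (ii) and (iii), we obtain
\begin{equation}\label{split} Z(\kappa)=\NN_0-\NN_x+X+\mathcal E+Z'+O(1). \end{equation}
Here $X$ is centered normal with variance $\alpha(\tau+\ell)/(2\pi^2)$, and $\EE|\mathcal E|\leq Ce^{\tau/2}$. The variable $Z'$ has the law of $Z(\kappa_x)$ and is independent of $X$. The last term is bounded by an absolute constant.

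First take $\tau=0$ in \eqref{split} and apply Lemma \ref{tail}. For any $\ell\geq0$, this couples $Z(\kappa)$, with mean absolute error at most $C$, to a normal variable with mean $\NN_0$ and variance $\alpha\ell/(2\pi^2)$.

Now take $\tau=-\ell/2$. Then $\PP(|\mathcal E|>1)\leq Ce^{-\ell/4}$, and the distribution function of $X$ has Lipschitz constant $C\ell^{-1/2}$. So discarding $\mathcal E+O(1)$ in \eqref{split} costs $C\ell^{-1/2}$ in Kolmogorov distance. By independence and the previous paragraph applied to $Z'$, it costs the same to replace $Z'$ by an independent normal variable with mean $\NN_x$ and variance $\alpha\ell/(4\pi^2)$. What remains is normal with the required mean and variance.
\end{proof}

Finally we prove Theorem \ref{bulk}.

\begin{proof} Suppose first that $\nu=\alpha s-r\geq0$. Then $\log\min(r,s)=\log r+O(1)$, and we may assume that $r$ is large. The function $\NN(A,\kappa)$ is continuous and nondecreasing in $\kappa$, and runs from $0$ to $\infty$. When $r/2\leq\NN(A,\kappa)\leq2r$ we have $\ell=\log r+O(1)$, so Proposition \ref{gauss} gives
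\[ \left|\PP(Z(\kappa)\geq r)-\Phi\left(\frac{\NN(A,\kappa)-r}{\sqrt v}\right)\right|\leq\frac C{\sqrt v}. \]
At the two ends of this range of $\kappa$, the normal probability is within $C/\sqrt v$ of $0$ and $1$ respectively. By monotonicity, the bound holds for all $\kappa$.

The function $\NN$ has Lipschitz constant at most $1$ in each variable. Hence we may replace $A$ by $\nu$, and
\[ G(u)=\Phi\big((\NN(\nu,2\sqrt{\alpha}\,u)-r)/\sqrt v\big) \]
has Lipschitz constant $C/\sqrt v$. The result follows from \eqref{count} and Lemma \ref{depois}.

If $\nu<0$, transpose the diagram and apply the case just proved to $(1/\alpha,s,r)$. The function $\NN$ is homogeneous of degree one, and $\NN(-\nu,\kappa)=\NN(\nu,\kappa)+\nu$. Therefore
\[ \NN\big(r/\alpha-s,2\sqrt{n/\alpha}\big)-s=\alpha^{-1}\big(\NN(\nu,2\sqrt{\alpha n})-r\big). \]
Transposition also divides $\sqrt v$ by $\alpha$, so the argument of $\Phi$ is unchanged.
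\end{proof}

\end{document}
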